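\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\sc Lemma}
\newtheorem{proposition}[theorem]{\sc Proposition}
\newcommand{\F}{\mathbb F}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PSU}{\mathrm{PSU}}
\newcommand{\Sz}{\mathrm{Sz}}
\newcommand{\gen}[1]{\langle #1\rangle}

\begin{document}

\title{The Exponent of a Verbal Subgroup and Fermat Primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $w$ be a multilinear commutator and $G$ a finite group whose nilpotent subgroups generated by $w$-values have exponent dividing $e$. We show that the exponent of $w(G)$ divides $ee^*$, where $e^*$ is the product of the Fermat primes greater than $5$ that divide $e$, and that none of these primes can be omitted. They are precisely the primes $p$ for which a Sylow $p$-subgroup of $w(G)$ can fail to be generated by $w$-values. For arbitrary words there is no bound at all.
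\end{abstract}

\maketitle

\section{Introduction}

The values of words in finite simple groups are by now rather well understood. In particular, Liebeck, O'Brien, Shalev and Tiep \cite{lost} proved that every element of a non-abelian simple group is a commutator. Much less is known about the way these values lift to extensions of simple groups, and questions on the exponent of a verbal subgroup turn out to depend on this.

Write $w(G)$ for the subgroup generated by the values of a word $w$ in a finite group $G$, and suppose that all nilpotent subgroups generated by $w$-values have exponent dividing $e$. Shumyatsky \cite{shu} showed that if $w$ is a multilinear commutator, then the exponent of $w(G)$ is bounded by a function of $e$ and $w$. The function is not explicit, and the proof uses the solution of the restricted Burnside problem. We obtain the sharp bound. Let $e^*$ denote the product of the distinct Fermat primes greater than $5$ that divide $e$. The only known primes of this kind are $17$, $257$ and $65537$.
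\medskip

{\sc Theorem A.} {\it Let $w$ be a multilinear commutator and $G$ a finite group in which all nilpotent subgroups generated by $w$-values have exponent dividing $e$. Then the exponent of $w(G)$ divides $ee^*$.}
\medskip

Acciarri, Fern\'andez-Alcober and Shumyatsky \cite{afs} proved that, for multilinear $w$, the Sylow subgroups of $w(G)$ are generated by powers of $w$-values, and asked whether the $w$-values themselves suffice. For soluble groups this was confirmed in \cite{dss} for derived words and in \cite{rank} for all multilinear commutators. The next two theorems settle the question for every prime.
\medskip

{\sc Theorem B.} {\it Let $w$ be a multilinear commutator, $G$ a finite group and $P$ a Sylow $p$-subgroup of $w(G)$. Let $D$ be generated by the $w$-values lying in $P$. Then $D=P$, unless $p$ is a Fermat prime greater than $5$ and $G$ involves $\SL_2(p-1)$. In all cases $P/D$ has exponent dividing $p$.}
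\medskip

{\sc Theorem C.} {\it Let $p>5$ be a Fermat prime and $w=[[x_1,x_2],[x_3,x_4]]$.
\begin{enumerate}
\item There is a finite perfect group of order divisible by $p$ in which no nontrivial $p$-element is a $w$-value.
\item There are $n\geq1$ and a finite perfect group having an element of order $p^{n+1}$, although no nilpotent subgroup generated by $w$-values has one.
\end{enumerate}}
\medskip

Detomi, Morigi and Shumyatsky \cite{dms} extended the result of \cite{shu} to some other words, including Engel words, and conjectured that it holds for all words. This is not so.
\medskip

{\sc Theorem D.} {\it There is a word $w$ for which the exponent of $w(G)$ is unbounded on the finite groups $G$ whose nilpotent subgroups generated by $w$-values have order at most $5$.}
\medskip

Recall that an indeterminate is a multilinear commutator, and so is the commutator of two multilinear commutators in disjoint sets of indeterminates. The derived words are given by $\delta_0=x_1$ and $\delta_{k+1}=[\delta_k,\delta_k]$, the two copies being in disjoint indeterminates. Their values are called $\delta_k$-commutators.

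Theorems A and B rely on the classification of finite simple groups, through \cite{lost}, the classification of strongly closed subgroups \cite{foote,ff}, and known subgroup structure and character values. The restricted Burnside problem is not used. Lemma \ref{engel} adapts an argument of \cite{shu}. Our way of correcting commutators along a chief series, and the count in Lemma \ref{count}, are in the spirit of Nikolov and Segal \cite{ns} and of Guralnick and Tiep \cite{gt}. Obstructions to lifting through Frattini covers are familiar from Fried's modular towers \cite{fried}. The word in Theorem D is constructed as in Lubotzky's paper \cite{lub}.

\section{Reduction to simple groups}

Groups are finite unless stated otherwise, and simple groups are non-abelian. Let $X_k(G)$ be the set of $\delta_k$-commutators of $G$. It is a normal subset, closed under taking inverses and commutators. Put $W(G)=\bigcap_kX_k(G)$, so that $W(G)=X_k(G)$ for large $k$. This set generates the last term $G^\infty$ of the derived series, consists of $w$-values for every multilinear commutator $w$, and maps onto $W(G/N)$ for every normal subgroup $N$. By \cite{lost}, $W(S)=S$ if $S$ is simple. For a Sylow $p$-subgroup $P$ of $G$ put
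$$D_k(P)=\gen{P\cap X_k(G)},\qquad D(P)=\gen{P\cap W(G)}.$$
These subgroups are normal in $N_G(P)$.

\begin{lemma}\label{engel}
Let $Q$ be a $p$-subgroup of $G$, and let $K\leq N_G(Q)$ be generated by elements of $X_k(G)$. Then $[Q,O^p(K)]\leq\gen{Q\cap X_{k+1}(G)}$.
\end{lemma}
\begin{proof}
The subgroup $R=\gen{Q\cap X_{k+1}(G)}$ is normal in $N_G(Q)$. If $y\in Q$ and $b_1,\dots,b_{k+1}\in K\cap X_k(G)$, then $[y,b_1,\dots,b_i]\in X_i(G)$ for $i\leq k+1$, by induction on $i$. Hence $K$ acts unipotently on the Frattini quotient of $Q/R$, and so induces a $p$-group on $Q/R$.
\end{proof}

A subgroup $A\leq P$ is strongly closed if $A^g\cap P\leq A$ for all $g\in G$.

\begin{lemma}\label{closed}
If $D_k(P)=P$, then $D_{k+1}(P)$ contains $P'$ and is strongly closed.
\end{lemma}
\begin{proof}
Each $\gamma_i(P)$ is generated by elements of $X_k(G)$, and $P'$ by elements of $X_{k+1}(G)$. We show by downward induction on $|Q|$ that, for a $p$-subgroup $Q$, the intersection $D_{k+1}(P)\cap Q$ is the same for all Sylow subgroups $P\geq Q$. This implies strong closure.

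Let $Q<P$ and $N=N_G(Q)$. Applying induction to $N_P(Q)$, we may assume that $R=P\cap N$ is a Sylow subgroup of $N$. By induction $A=D_{k+1}(P)\cap Q$ depends only on $R$, so it suffices to show that $N$ normalizes $A$. Let $K=\gen{N\cap X_k(G)}$. The last term $\gamma_i(P)$ not contained in $Q$ normalizes $Q$ and lies in $K$. Thus $R_1=Q(K\cap R)>Q$. By induction $N_N(R_1)$ normalizes $A$. By Lemma \ref{engel}, so does $K=O^p(K)(K\cap R)$. Finally, $N=KN_N(R_1)$ by the Frattini argument.
\end{proof}

Call a simple group $S$ {\it $p$-good} if, whenever a group $G$ with Sylow $p$-subgroup $P$ maps onto $S$, the image of $D(P)$ is a Sylow $p$-subgroup of $S$. Otherwise call $S$ {\it $p$-bad}.

\begin{proposition}\label{perfect}
Let $P$ be a Sylow $p$-subgroup of a perfect group $G$, and let $D=D(P)$.
\begin{enumerate}
\item If no composition factor of $G$ is $p$-bad, then $D=P$.
\item If $p$ is odd and the $p$-bad composition factors have elementary abelian Sylow $p$-subgroups, then $P/D$ has exponent dividing $p$.
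\end{enumerate}
\end{proposition}
\begin{proof}
Say that a chief factor $U/U_0$ is covered if $P\cap U\leq D(P\cap U_0)$. The $p'$-factors and the products of $p$-good groups are covered. Put $R=P\cap U$ and $K=N_G(R)^\infty$. Then $G=UK$, and $[R,K]\leq D$ by Lemma \ref{engel}. So non-central $p$-factors are covered too. For a central $p$-factor, transfer gives $R\leq P'(P\cap U_0)$. In case (1) it follows that $P=DP'$, whence $P=D$.

In case (2), suppose that $U/U_0=S_1\times\dots\times S_n$, with $S_i$ simple and $p$-bad and $n>1$. Work modulo $U_0$, where $R=P_1\times\dots\times P_n$. If $a\in N_{S_1}(P_1)$ and $y\in K$ moves $S_1$, then $[a,y]\in K$ acts on $P_1$ as $a^{-1}$. As $P_1$ is abelian, $[P_1,N_{S_1}(P_1)]=P_1$. Hence $[R,K]=R$ and $U/U_0$ is covered. If $n=1$, then $G/C_G(U/U_0)\cong S_1$, because $\mathrm{Out}(S_1)$ is soluble.

Let $G_0$ be the intersection of the normal subgroups with $p$-bad simple quotient. We have shown that each chief factor below $G_0$ is covered or central. Put $E=P/D$, let $E_0$ be the image of $P\cap G_0$, and let $H$ be a complement to $P$ in $N_G(P)$. Then $E_0\leq E'$ and $[E_0,H]=1$. The Sylow $p$-subgroup of the perfect group $G/G_0$ is elementary abelian. Hence so is $E/E_0$, and $E=[E,H]E_0$. Thus $E=[E,H]$, and $E_0\leq Z(E)$ by the three subgroup lemma. Since $p$ is odd, $x\mapsto x^p$ is an $H$-equivariant homomorphism $E\to E_0$. It is therefore trivial.
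\end{proof}

\section{Lifting commutators from a simple group}

For a simple group $S$ define $Y_0=S$ and
$$Y_{k+1}=\{[b,c] : b\in Y_k,\ c\in S,\ \gen{c,c^b}=S\},\qquad Y=\bigcap_kY_k.$$
These sets form a decreasing chain and are invariant under $\mathrm{Aut}(S)$.

\begin{lemma}\label{lift}
Let $H/\Phi=S$ with $\Phi$ nilpotent, and let $Q\leq H$ have order prime to $|\Phi|$. Let $b\in Y_k$, $c\in S$, $a=[b,c]$ and $L=\gen{c,c^b}$. Suppose that $V=[V,L]+C_V(Q)$ for every chief factor $V$ of $H$ in $\Phi$. Then, for every preimage $h$ of $a$, the coset $hC_\Phi(Q)$ meets $X_{k+1}(H)$. In particular, if $a$ normalizes the image of $Q$, some preimage of $a$ lies in $N_H(Q)\cap X_{k+1}(H)$.
\end{lemma}
\begin{proof}
Fix a chief series $1=U_0<\dots<U_s=\Phi$. Ignoring $Q$ for the moment, we construct a nonempty set $\Omega\subseteq X_{k+1}(H)$ of preimages of $a$ which, modulo each $U_{i-1}$, is closed under multiplication by $[V,L]$, where $V=U_i/U_{i-1}$.

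By induction on $k$ there is a nonempty set $\Omega_0\subseteq X_k(H)$ of preimages of $b$ which is closed in this sense under every non-central $V$. (For $k=0$ take all preimages.) Choose a preimage $\tilde c\in X_k(H)$ of $c$. Let $\Omega$ consist of the $\Phi$-conjugates of the elements $[\tilde b,\tilde c]$ with $\tilde b\in\Omega_0$. For $u,v\in V$ we have, modulo $U_{i-1}$,
$$[\tilde bv,\tilde c]^{v^{-1}u}=[\tilde b,\tilde c]\,[a,u]\,[v,c].$$
As $L=\gen{a,c}$, the set $\Omega$ has the required property.

Now $C_\Phi(Q)$ covers each $C_V(Q)$. So if $\Omega$ meets $hC_\Phi(Q)U_i$, it also meets $hC_\Phi(Q)U_{i-1}$. This proves the first assertion. For the second, choose $h\in N_H(Q)$ by the Frattini argument.
\end{proof}

The condition on $V$ is automatic if $L=S$. So the conclusions of Lemma \ref{lift} hold for all $a\in Y$ and all $k$.

To find elements of $Y$ we use an element $t$ that lies in a unique maximal subgroup $N$ of $S$. Then $\gen{t,t^b}=S$ for $b\notin N$, and $[tb,t]=[b,t]$. Hence
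\begin{equation}\label{rule}
[b,t]\in Y_{k+1}\quad\text{if $b\notin N$ and one of $b$, $tb$ lies in $Y_k$.}
\end{equation}
Put $n=|C_S(t)|$ and, with $\chi$ ranging over the irreducible characters,
$$\kappa(y)=\sum_\chi\frac{|\chi(t)|^2\chi(y)}{\chi(1)},\qquad \sigma^2=\sum_{\chi\neq1}\frac{|\chi(t)|^4}{\chi(1)^2}.$$
There are $\kappa(y)|S|/n^2$ pairs $t_1,t_2$ of conjugates of $t$ with $t_1^{-1}t_2=y$.

\begin{lemma}\label{dense}
The set $Y$ contains every $a$ with $|C_S(a)|\leq c$, provided that
\begin{equation}\label{star}
\sigma(\sqrt c+1)+1/c+c|N|/|S|<1.
\end{equation}
\end{lemma}
\begin{proof}
Let $\beta_k$ be the density of $S\setminus Y_k$, and choose $b\in S$ uniformly at random. The function $\kappa-1$ has norm $\sigma$. So, by the Cauchy--Schwarz inequality, $[b,t]\notin Y_{k+1}$ with probability at least $\beta_{k+1}-\sigma\sqrt{\beta_{k+1}}$.

For $\chi\neq1$ we have $|\chi(t)|\leq\sigma\chi(1)$, since a nonzero $\chi(t)$ has a Galois conjugate of modulus at least $1$. Let $\sum a_\chi\chi$ be the indicator function of $S\setminus Y_k$. The probability that $b,tb\notin Y_k$ is $\sum|a_\chi|^2\chi(t)/\chi(1)\leq\beta_k^2+\sigma\beta_k$. Now \eqref{rule} gives
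$$\beta_{k+1}-\sigma\sqrt{\beta_{k+1}}\leq|N|/|S|+\beta_k^2+\sigma\beta_k.$$
By \eqref{star} and induction, $\beta_k<1/c$ for all $k$. The class of $a$ has density at least $1/c$, so it lies in $Y_k$.
\end{proof}

\begin{lemma}\label{psl2}
Let $S=\PSL_2(q)$. If $q\geq11$ is odd, then $Y$ contains all nontrivial elements. If $q\geq4$ is even, it contains all nontrivial elements of odd order. If $q=7$, it contains the elements of orders $3$ and $4$.
\end{lemma}
\begin{proof}
Let $q\neq7$. Realize $\SL_2(q)$ as the group of matrices $b=\left(\begin{smallmatrix}\alpha&\beta\\ \beta^q&\alpha^q\end{smallmatrix}\right)$ of determinant $1$ over $\F_{q^2}$. Let $t=\mathrm{diag}(\tau,\tau^{-1})$ with $\tau$ of order $q+1$. Its image lies in a unique maximal subgroup $N$, given by $\alpha\beta=0$. We have
$$\mathrm{tr}[b,t]=2-\beta^{q+1}(\tau-\tau^{-1})^2.$$
So each $s\in\F_q\setminus\{2,\tau^2+\tau^{-2}\}$ is the trace of some $[b,t]$ with $b\notin N$. There are $q+1$ choices of $\alpha$, giving more than two values of $\mathrm{tr}\,b$. We may therefore take $\mathrm{tr}\,b\neq\pm2$. Up to automorphisms, every element in the statement has such a trace $s$: if necessary, replace $s$ by $-s$ when $q$ is odd, and $\tau$ by $\tau^2$ when $q$ is even. Now use \eqref{rule} and induction on $k$.

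For $q=7$ take $t=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$. Let $b$ have trace $-1$ and lower left entry $\gamma\neq0$. Then $b$ has order $3$, $\gen{t,t^b}=S$ and $\mathrm{tr}[b,t]=2+\gamma^2$. For $\gamma=2$ and $\gamma=1$ we get elements of $S$ of orders $3$ and $4$. Induction applies again.
\end{proof}

Write $\PSL^\varepsilon$ for $\PSL$ if $\varepsilon=1$ and for $\PSU$ if $\varepsilon=-1$. Let $S=\PSL_r^\varepsilon(q)$ with $r$ an odd prime, and let $t$ generate a Singer torus $T$. Then $N_S(T)$ is the only maximal subgroup containing $t$, unless $S$ is $\PSL_3(4)$, $\PSU_3(3)$, $\PSU_3(5)$ or $\PSU_5(2)$ \cite{ber}. The same holds for the tori of exceptional groups used below \cite{suz,wei}.

In $\PSL_r^\varepsilon(q)$, $\Sz(q)$ and ${}^3D_4(q)$ we use the following standard facts about these tori. Put $m=|N:T|$. The irreducible characters that do not vanish at $t$ are $m$ unipotent characters, with value $\pm1$ at $t$, and $(n-1)/m$ Deligne--Lusztig characters $\pm R_T^\theta$ of a common degree $\Delta$. The latter take the values $\pm\sum_{g\in N/T}\theta^g$ on $T\setminus\{1\}$, and vanish on the non-unipotent elements not conjugate into $T$. The sum of their $|\chi(t)|^2$ is $n-m$. If $d$ is the least degree of a nontrivial character, then
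\begin{equation}\label{sigma}
\sigma^2\leq(m-1)/d^2+m^2n/\Delta^2.
\end{equation}
In any group we also have the cruder bound $\sigma\leq(n-1)/d$.

\begin{lemma}\label{small}
Let $S$ be $\Sz(q)$, or $\PSL_3(q)$ with $q\neq2,4$, or $\PSU_3(q)$ with $q\neq3,5$. Then $Y$ contains every $y\neq1$ that is not a transvection of $\PSL_3^\varepsilon(q)$.
\end{lemma}
\begin{proof}
We check from the character tables \cite{sf,suz} that $\kappa(y)\geq1/3$. In $\PSL_3^\varepsilon(q)$ the nontrivial unipotent characters have degrees $q^2+\varepsilon q$ and $q^3$, and $\Delta=(q-\varepsilon)^2(q+\varepsilon)$.
\begin{itemize}
\item If $y$ is regular unipotent, then $\kappa(y)=1+\varepsilon(n-3)/\Delta$.
\item If $y$ is neither unipotent nor conjugate into $T$, then $\kappa(y)\geq1-(q+1)/(q^2+\varepsilon q)-q^{-2}$.
\item If $y\in T$ and $\varepsilon=-1$, then $\kappa(y)\geq1-1/(q^2-q)-q^{-3}-3(n-3)/\Delta$.
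\item If $y\in T$ and $\varepsilon=1$, then $\kappa(y)\geq1-1/(q^2+q)-9/\Delta$. Indeed, the sum of $|R_T^\theta(t)|^2R_T^\theta(y)$ over all $\theta$ is non-negative, and the term $\theta=1$ is $27$.
\end{itemize}
In $\Sz(q)$ put $s=\sqrt{2q}$ and take $n=q-s+1$, so that $\Delta=(q-1)(q+s+1)$. Here $\kappa(y)\geq1-2/(q-1)-q^{-2}-(n-4)(s+1)/\Delta$ for all $y\neq1$.

Thus $y=t_1^{-1}t_2$ in at least $|S|/(3n^2)>m$ ways. A non-generating pair lies in a conjugate of $T$, necessarily $C_S(y)$, so there are at most $m$ such pairs. Hence $y$ is conjugate to some $[b,t]$ with $b\notin N$. As $t$ has no eigenvector, $b$ and $tb$ are not both transvections. Now use \eqref{rule} and induction on $k$.
\end{proof}

\begin{lemma}\label{large}
In each of the following cases $Y$ contains a $p'$-element $a$ which normalizes, but does not centralize, a Sylow $p$-subgroup of $S$.
\begin{enumerate}
\item $S=\PSL_r^\varepsilon(q)\neq\PSU_5(2)$, where $r\geq5$ is prime, and $\varepsilon q$ has order $r$ modulo $p$.
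\item $S={}^3D_4(q)$ and $p\mid q^4-q^2+1$.
\item $S={}^2G_2(q)$, $q>3$, and $p\mid q^2-q+1$; or $S={}^2F_4(q)$, $q>2$, and $p\mid q^4-q^2+1$; or $S=E_8(q)$ and $q$ has order $15$ or $30$ modulo $p$.
\item $S=A_p$, $p\geq19$, and no proper simple subgroup has order divisible by $p$.
\item $(S,p)$ is one of $(M_{23},23)$, $(J_1,7)$, $(J_1,19)$, $(J_4,29)$, $(J_4,43)$, $(Ly,37)$, $(Ly,67)$, $(Fi_{24}',29)$, $(B,47)$, $(M,59)$.
\end{enumerate}
\end{lemma}
\begin{proof}
In every case the Sylow subgroup $P$ is cyclic, and we let $a$ generate a cyclic complement to $C_S(P)$ in $N_S(P)$. We give $t$ and $c\geq|C_S(a)|$ satisfying \eqref{star}. Least character degrees are taken from \cite{atlas,lue,tz}.

(1) Here $m=r$, $d=(q^r-q)/(q-\varepsilon)$ and $\Delta=\prod_{i<r}(q^i-\varepsilon^i)$. The element $a$ lifts to a matrix with minimal polynomial $X^r-1$. Its centralizer in $\SL_r^\varepsilon(q)$ has order $q^{r-1}$ if $r\mid q$. Otherwise it has order $(q^j-\varepsilon^j)^{(r-1)/j}$, where $j$ is the order of $\varepsilon q$ modulo $r$. As $r-1\leq q^j$, we may take $c=3q^{r-1}$. Then \eqref{sigma} gives $\sigma(\sqrt c+1)<0.88$, the worst cases being $\PSL_5(2)$ and $\PSU_7(2)$.

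(2) Take $n=q^4-q^2+1$. Then $m=4$, $d=qn$ and $\Delta=(q^4+q^2+1)(q^6-1)(q^2-1)$. Since $a^2$ acts as $-1$ on the character lattice of the torus, $a$ has six orbits on the roots and fixes at most two dimensions of the Cartan subalgebra. Its centralizer in the algebraic group thus has dimension at most $8$. By the list of classes in \cite{dm} we may take $c=2q^6$. Then \eqref{sigma} gives $\sigma(\sqrt c+1)<0.83$, the worst case being $q=2$.

(3) The bound $\sigma\leq(n-1)/d$ suffices, with the following data.
$$\begin{array}{c|c|c|c|c}
S&|t|=n&d&|a|&c\\ \hline
{}^2G_2(q)&q+\sqrt{3q}+1&q^2-q+1&6&2q\\
{}^2F_4(q)&q^2+q+1+\sqrt{2q}(q+1)&>q^5&12&3q^2\\
E_8(q)&q^8+q^7-q^5-q^4-q^3+q+1&>q^{28}&30&q^{30}
\end{array}$$
For the values of $c$, note that $a^3$ has centralizer $2\times\PSL_2(q)$ in ${}^2G_2(q)$, and $a^4$ has centralizer $\mathrm{SU}_3(q)$ in ${}^2F_4(q)$. In $E_8(q)$ the element $a$ lifts a Coxeter element, and so is regular.

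(4) Let $t$ be a $p$-cycle. By the theorems of Burnside and Galois on groups of prime degree, $N_S(\gen t)$ is its only maximal overgroup. Only the constituents of hook characters are nonzero at $t$, and their degrees give $\sigma<1.1/(p-1)$. Take $c=(p-1)^2/4$.

(5) We use \cite{atlas}, and \cite{monster} for the maximal subgroup $59{:}29$ of $M$. For $M_{23}$ take $|t|=23$ and $c=11$; here $\sigma<0.06$. For $J_1$ take $|t|=19$ and $c=6$; here $\sigma<0.08$. For $J_4$, $Ly$, $Fi_{24}'$, $B$, $M$ take $|t|=29,37,29,47,59$, respectively. Then $\sigma\leq(n-1)/d<0.025$, and $c=200$ will do.
\end{proof}

\section{The Frattini cover of $\SL_2(2^f)$}\label{cover}

In this section $S=\SL_2(q)$, where $q=2^f\geq4$ and $q+1$ is a power of a prime $p$. Put $\F=\F_q$. Let $B=UC$ be a Borel subgroup, with $|U|=q$ and $|C|=q-1$. A Sylow $p$-subgroup of $S$ acts regularly on the cosets of $B$.

The simple $\F S$-modules are the tensor products of distinct Frobenius twists $V_1,\dots,V_f$ of the natural module. Their weights show that only the trivial one has nonzero fixed vectors for a Sylow $p$-subgroup. Likewise, only the trivial and Steinberg modules have nonzero fixed vectors for $C$. We also use the following facts from \cite{alp}. For simple $V$, the spaces $\mathrm{Ext}^1(\F,V)$ and $\mathrm{Ext}^1(V,\F)$ have dimension $1$ if $V$ is some $V_i$, and are zero otherwise. The projective covers of $\F$ and $V_i$ have dimensions $q^2-q$ and $q^2/2$.

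Let $\Gamma$ be the universal Frattini $2$-cover of $S$, with kernel $\Phi$ (see \cite{fried,fj}). This profinite group maps onto every Frattini extension of $S$ by a $2$-group. Its closed subgroups have cohomological $2$-dimension at most $1$. So its pro-$2$ subgroups are free, and homomorphisms from its closed subgroups lift through extensions by finite $2$-groups. By a theorem of Gasch\"utz (see \cite{gs}), the Frattini quotient of $\Phi$ is the second syzygy $\Omega^2(\F_2)$. Let $T$ and $\tilde B$ be the preimages of $U$ and $B$ in $\Gamma$.

\begin{lemma}\label{key}
Let $g\in T\setminus\Phi$ normalize a Sylow $p$-subgroup $Q$ of $\Gamma$.
\begin{enumerate}
\item The ranks of $\Phi$ and $T$ are $(f/2-1)q^2+q+1$ and $(f/2-1)q+2$.
\item For each nontrivial character $\chi:B\to\F^\times$, some element of $H^1(\tilde B,\chi)$, viewed as a $\chi$-equivariant homomorphism $T\to\F$, is nonzero on $g$.
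\end{enumerate}
\end{lemma}
\begin{proof}
The dimension of $\Omega^2(\F)$ is $fq^2/2-(q^2-q-1)$. Together with Schreier's formula this gives (1).

Let $I=\mathrm{Ind}_B^S\chi$. It is the regular module for $Q$, so it has exactly one trivial composition factor. This factor is not a quotient of $I$. Let $I_0$ be the largest submodule with no trivial composition factor. Then $J=I/I_0$ has socle $\F$ and $J\neq\F$. So $J$ contains a non-split extension $J_1$ with submodule $\F$ and simple quotient. By the description of $\mathrm{Ext}^1$, the module $J_1$ is a Frobenius twist of $\mathfrak{sl}_2(\F)$.

The sequence $0\to\mathfrak{sl}_2\to\mathfrak{gl}_2\to\F\to0$ gives a class in $H^1(S,J_1)$. Its restriction to the dihedral image of $Q\gen g$ is nonzero, since that group centralizes only scalar matrices, and these have trace $0$. The restriction stays nonzero in $J$, because $C_J(Q)=C_{J_1}(Q)$. Inflate the class to $\Gamma$. As $H^2(\Gamma,I_0)=0$, it lifts to a class in $H^1(\Gamma,I)$ with nonzero restriction to $Q\gen g$. Now $\Gamma=\tilde BQ$ and $\tilde B\cap Q\gen g=\gen g$. By Shapiro's lemma this restriction map is $H^1(\tilde B,\chi)\to H^1(\gen g,\F)$, and (2) follows.
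\end{proof}

For $q=4$ and $q=8$ the rank of $T$ is $q-2$, which is the number of characters $\chi$. In these two cases, therefore, $T$ is generated by the conjugates of $g$ under a lift of $C$, and $C$ has no fixed points on the Frattini quotient of $T$. This will be combined with the next lemma.

\begin{lemma}\label{second}
Let $R$ be a $2$-subgroup of a finite group $G$, normalized by $c\in W(G)$, with $R=[R,c]$. If the $\gen c$-conjugates of $g\in R$ generate $R$, then $g\in W(G)$.
\end{lemma}
\begin{proof}
Let $\mathcal G$ be the set of all such $g$. We claim that each $g\in\mathcal G$ is $R$-conjugate to some $[y,c]$ with $y\in R$. Write $R_i=\gamma_i(R)$. The claim is clear modulo $R_2$. Suppose that $g\equiv[y,c]$ modulo $R_i$, where $i\geq2$, and work modulo $R_{i+1}$. Multiplying $y$ by $v\in R_i$ multiplies $[y,c]$ by $[v,c]$. Conjugating $g$ by $u\in R_{i-1}$ multiplies it by $[g,u]$. The group $R_i$ is generated by the $\gen c$-conjugates of the elements $[g,u]$, so $R_i=[g,R_{i-1}][R_i,c]$. The claim follows by induction on $i$.

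Looking at the Frattini quotient of $R$ we see that $y\in\mathcal G$. So $\mathcal G\subseteq X_k(G)$ for all $k$, by induction.
\end{proof}

\section{The case of simple groups}

The following is the case of simple groups in the theorems of Foote \cite{foote} (for $p=2$) and of Flores and Foote \cite{ff} (for odd $p$).

\begin{proposition}\label{ff}
Let $P$ be a Sylow $p$-subgroup of a simple group $S$, and let $1\neq A<P$ be strongly closed. Then one of the following holds.
\begin{enumerate}
\item $P$ is abelian and homocyclic, and $A$ has smaller exponent than $P$.
\item $S=\PSU_3(p^n)$, or $p=2$ and $S=\Sz(2^n)$; and $A=Z(P)$.
\item $p=3$, $S={}^2G_2(3^n)$ or $J_3$, and $A$ is elementary abelian.
\item $|A|=p$, and either $p=3$ and $S=G_2(q)$ or $J_2$; or $p=5$ and $S=HS$, $McL$, $Co_2$ or $Co_3$; or $p=11$ and $S=J_4$.
\end{enumerate}
\end{proposition}

\begin{proposition}\label{main}
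If a simple group $S$ is $p$-bad, then $p$ is a Fermat prime greater than $5$, $S$ involves $\SL_2(p-1)$, and the Sylow $p$-subgroups of $S$ are elementary abelian.
\end{proposition}
\begin{proof}
Let $S$ be a counterexample of least order, and let $H\to S$ show that $S$ is $p$-bad. Passing to a minimal supplement of the kernel, we may assume that the kernel $\Phi$ lies in the Frattini subgroup of $H$. Passing to $H/O_p(\Phi)$, we may also assume that $\Phi$ is a $p'$-group. Identify a Sylow $p$-subgroup $P$ of $H$ with its image in $S$. Choose $k$ such that $D_k(P)=P$ and $A=D_{k+1}(P)\neq P$. By Lemma \ref{closed}, $A$ contains $P'$ and is strongly closed in $H$, hence in $S$. We have two ways of producing elements of $A$.
\begin{itemize}
\item[(a)] If $S_1$ is a $p$-good section of $S$, then $A$ involves a Sylow $p$-subgroup of $S_1$. If $S_1$ is a subgroup, then $A$ contains a conjugate of that Sylow subgroup.
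\item[(b)] If $a\in Y\cap N_S(P)$ is a $p'$-element, then $[P,a]\leq A$, by Lemmas \ref{lift} and \ref{engel}.
\end{itemize}

{\it Step 1: $P$ is abelian.} Otherwise $A\neq1$, and one of the cases (2)--(4) of Proposition \ref{ff} holds. The subgroups named in this step are $p$-good by minimality.

In case (4), $S$ contains $\PSU_3(p)$, contrary to (a). In case (3), $S$ contains $\PSL_2(8)$ or $\PSL_2(17)$, so $A$ has an element of order $9$, which is impossible. If $S=\PSU_3(q)$ with $q$ odd, use the irreducible subgroup $\PSL_2(q)$, or $\PSL_2(7)$ when $q=3$. Its elements of order $p$ are regular unipotent, whereas $Z(P)$ consists of transvections. In the remaining cases $p=2$. Let $a$ generate a complement to $P$ in $N_S(P)$. Then $a\in Y$ by Lemma \ref{small}, and $[P,a]\not\leq Z(P)$, contrary to (b).

Now either $A=1$ or case (1) of Proposition \ref{ff} holds. In both cases $A$ has smaller exponent than $P$, and $[P,a]\not\leq A$ for each $p'$-automorphism $a\neq1$ of $P$. A simple section whose Sylow $p$-subgroup has the same exponent as $P$ cannot satisfy the conclusion of the proposition, since $S$ does not. So if it is proper, it is $p$-good. Thus (a) and (b) give:
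\begin{itemize}
\item[(c)] no proper simple section of $S$ has an element of order $\exp P$;
\item[(d)] every $p'$-element of $Y\cap N_S(P)$ centralizes $P$.
\end{itemize}

{\it Step 2: $S\neq\PSL_2(q)$ for odd $q\geq7$.} For $q\geq11$, Lemma \ref{psl2} contradicts (d), and the same is true for $q=p=7$. For $q=9$ the subgroup $A_5$ contradicts (c).

There remains $q=7$, $p=3$. Here all elements of order $3$ in $H$ are conjugate and lie in $X_k(H)$. Let $F$ be a minimal subgroup of $H$ mapping onto a subgroup $\bar F$ of order $21$. Then $F$ is a Frobenius group with cyclic kernel $O_7(F)$ and complement of order $3$. Choose $b\in F$ of order $3$, and $b'\in b^{-1}O_7(F)$ with $\bar b'\neq\bar b^{-1}$ in $S$. Then $b'$ and $b^{-1}b'$ have order $3$.

The elements of $S$ conjugating $\bar b$ to $\bar b'$ form a coset $\{c,\bar bc,\bar b^2c\}$. None is an involution, for it would normalize $\gen{\bar b,\bar b'}=\bar F$. Lift $\bar b$ to a matrix of trace $-1$. The three traces then add up to $0$, so they are not all $\pm2$. Hence one of the three elements has order $3$ or $4$, and lies in $Y$. It has a preimage $h$ with $b^h=b'$. By Lemma \ref{lift}, applied with $Q=\gen{b'}$, we can take $h\in X_k(H)$. Then $b^{-1}b'=[b,h]\in X_{k+1}(H)$, and so $A=P$, a contradiction.

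{\it Step 3: $S\neq\SL_2(q)$ for even $q$.} If $p=2$, Lemma \ref{psl2} contradicts (d). Let $p$ be odd, let $a$ be an involution inverting $P$, and let $B=UC$ be the Borel subgroup containing $a$. If $c$ generates $C$, then $a=[b,c]$ for some $b\in cU$. Here $b\in Y$ and $\gen{c,c^b}=B$.

Suppose first that $|P|\neq q+1$. We verify the condition $V=[V,B]+C_V(P)$ of Lemma \ref{lift}. If it fails, some $B$-invariant functional $\lambda\neq0$ on $V$ vanishes on $C_V(P)$, and $V$ is nontrivial. Then $V$ embeds in the module of functions on the projective line, so that $\lambda$ is evaluation at the point $\infty$ fixed by $B$. There is a nonzero $U$-invariant function in $V$: this is clear in characteristic $2$, and otherwise we average a function not vanishing at $\infty$. It is not constant, so $V$ contains all functions with sum zero. But $P$ has at least two orbits, of lengths prime to the characteristic. So one of these functions is $P$-invariant and nonzero at $\infty$, a contradiction. Lemmas \ref{lift} and \ref{engel} now give $P=[P,a]\leq A$, which is false.

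Hence $|P|=q+1$, and so either $q=8$ or $q+1$ is prime. As $S$ is a counterexample, $q=4$ or $8$. Let $g\in N_H(P)$ be a $2$-element mapping to $a$, and let $R$ be a Sylow $2$-subgroup of $H$ containing $g$. By Lemma \ref{lift}, applied in $H/O_2(\Phi)$, the element $c$ has a preimage $\tilde c\in W(H)\cap N_H(R)$. The group $H/O_{2'}(\Phi)$ is a quotient of $\Gamma$. So, by the remark after Lemma \ref{key}, $R=[R,\tilde c]$ and the $\gen{\tilde c}$-conjugates of $g$ generate $R$. Lemma \ref{second} gives $g\in W(H)$. Then $P=[P,g]\leq A$ by Lemma \ref{engel}, a contradiction.

{\it Step 4: the remaining groups.} The other simple groups with abelian Sylow $2$-subgroups are $J_1$ and ${}^2G_2(q)$. They contain $A_5$ and $\PSL_2(8)$ respectively, so $p$ is odd by (c). Abelian Sylow subgroups of alternating and sporadic groups are elementary abelian. For these groups (c), together with \cite{atlas,monster}, leaves only cases (4) and (5) of Lemma \ref{large}. The group ${}^2F_4(2)'$ is excluded by its subgroup $\PSL_2(25)$.

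So let $S$ be of Lie type over $\F_q$. Since $P$ is abelian and $S\neq\PSL_2(q)$, we have $p\nmid q$. The exponent of $P$ is the $p$-part of $q^j-1$, where $j$ is the order of $q$ modulo $p$ \cite[4.10.2]{gls}. The same formula applies to sections of Lie type. By (c), therefore, $p$ divides the order of no proper simple section of Lie type over $\F_q$ or an extension field. We use the following sections, whenever they are defined and simple.
$$\begin{array}{l|l}
\PSL_n^\varepsilon(q)&\PSL_{n-1}^\varepsilon(q),\ \PSL_{n/2}(q^2),\ \PSL_{n/r}^\varepsilon(q^r)\ (r\text{ odd})\\
\mathrm{PSp}_{2n}(q)&\PSL_2(q^i)\ (2\leq i\leq n)\\
\Omega_{2n+1}(q)&\mathrm P\Omega^\pm_{2n}(q)\\
\mathrm P\Omega_{2n}^+(q)&\Omega_{2n-1}(q),\ \PSL_n(q)\\
\mathrm P\Omega_{2n}^-(q)&\Omega_{2n-1}(q),\ \PSU_n(q)\ (n\text{ odd}),\ \mathrm P\Omega^-_n(q^2)\ (n\text{ even})\\
G_2(q)&\PSL_3^\pm(q)\\
{}^3D_4(q)&\PSL_2(q^3)\\
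F_4(q)&\Omega_9(q),\ {}^3D_4(q)\\
E_6^\varepsilon(q)&F_4(q),\ \mathrm P\Omega_{10}^\varepsilon(q),\ \PSL_3^\varepsilon(q^3)\\
E_7(q)&E_6^\pm(q),\ \PSL_2(q^7)\\
E_8(q)&E_7(q),\ \PSU_5(q^2),\ {}^3D_4(q^2)\\
{}^2G_2(q)&\PSL_2(q)\\
{}^2F_4(q)&\Sz(q),\ \PSU_3(q)
\end{array}$$
Comparing orders, we are left with $\Sz(q)$, with cases (2) and (3) of Lemma \ref{large}, and with $\PSL_r^\varepsilon(q)$, where $r$ is an odd prime and $\varepsilon q$ has order $r$ modulo $p$. The groups $\PSL_3(4)$, $\PSU_3(3)$, $\PSU_3(5)$ and $\PSU_5(2)$ are excluded by (c), since they contain $\PSL_2(7)$ or $\PSL_2(11)$. When $r=3$, an element of order $3$ in $N_S(P)$ permutes the eigenspaces of $P$ cyclically, so it is not a transvection. Thus Lemma \ref{small} or Lemma \ref{large} contradicts (d) in every case.
\end{proof}

\section{The exceptional primes}

Throughout this section $p=q+1\geq17$ is a Fermat prime, so that $f\geq4$. We keep the notation of Section \ref{cover}. The group $S$ and its dihedral subgroups of order $2p$ have trivial Schur multiplier.

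\begin{lemma}\label{count}
Let $E$ be a finite group with a normal $2$-subgroup $N=[N,E]$. Suppose that $E/N$ has trivial Schur multiplier and that $V=N/(N\cap Z(E))$ is a chief factor of order $q^2$. Let $b,c$ generate $E$ modulo $N$. Suppose that $x=[b,c]$ has order $p$, is conjugate to $x^{-1}$, and has no nontrivial fixed point on $V$. Then the number of pairs $u,v\in N$ with $[bu,cv]=x$ is $|N|(1-\nu/q)$, where $\nu$ is the number of nontrivial $E$-invariant irreducible characters of $N$.
\end{lemma}
\begin{proof}
Put $z=\sum_{u,v}[bu,cv]$. We want the coefficient of $1$ in $zx^{-1}\in\mathbb CN$, which is $|N|^{-1}\sum_\theta\theta(1)\theta(zx^{-1})$, summed over $\theta\in\mathrm{Irr}(N)$. The sums $\sum_v(bu)^{cv}$ and $\sum_u((cv)^{-1})^{bu}$ commute with $N$, and each is supported on one coset of $N$. Multiplying by the central idempotent of $\theta$, we see that $\theta(zx^{-1})=0$ unless $\theta$ is fixed by $c^b$ and by $xb^cx^{-1}=b^{cb}$. These two elements generate $E$ modulo $N$.

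An invariant $\theta$ extends to a representation $\rho$ of $E$, and Schur's orthogonality relations give $\rho(z)=|N|^2\theta(1)^{-2}I$. So the required number is $|N|\sum\mathrm{tr}\rho(x^{-1})/\theta(1)$, summed over the invariant $\theta$.

Let $\theta\neq1$ be invariant. It is not linear, as $N=[N,E]$. So it defines a nonzero invariant alternating form on $V$, which is non-degenerate. Thus $\theta(1)=q$, and a transversal of $V$ in $N$ maps to a basis of the matrix algebra. Conjugation by $x$ permutes the corresponding lines and fixes only one, so $|\mathrm{tr}\rho(x)|=1$. This trace is real and congruent to $q$ modulo a prime over $p$. Hence it equals $-1$.
\end{proof}

\begin{lemma}\label{dihedral}
If $b,c\in\Gamma$ and $x=[b,c]$ has order $p$, then $b$ and $c$ normalize $\gen x$ and generate a dihedral group of order $2p$ modulo $\Phi$.
\end{lemma}
\begin{proof}
Let $L$ be the closed subgroup generated by $b,c$. By Dickson's theorem its image in $S$ is either $S$ or a dihedral group $D$ of order $2p$.

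Suppose that it is $S$. The Pauli group $4\circ2^{1+2f}$ has an irreducible representation of degree $q$. Its image $V$ in $\mathrm{PGL}_q(\mathbb C)$ is self-centralizing, with normalizer $V.\mathrm{Sp}_{2f}(2)$. Let $\bar E=V.S$ be the preimage of $S\leq\mathrm{Sp}_{2f}(2)$. Let $E$ be the universal central extension of the perfect group $\bar E$, and $N$ the preimage of $V$ in $E$. Then $N=[N,E]$ is a $2$-group, as $S$ has trivial multiplier. Map $\Gamma$ to $E$ over $S$. Lemma \ref{count} applies to the images of $b,c$, and the count is positive, so $\nu<q$.

On the other hand $|H^1(S,V)|=q$, and each cocycle defines an automorphism of $\bar E$. Twisting by these automorphisms gives $q$ projective representations of $\bar E$, which are inequivalent because $V$ is self-centralizing. They lift to $q$ inequivalent representations of $E$, irreducible on $N$. Their restrictions to $N$ are inequivalent, since $E/N$ is perfect. Thus $\nu\geq q$, a contradiction.

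So the image is $D$, and it remains to show that $x$ centralizes $L\cap\Phi$. If not, $L$ has a quotient $V\rtimes D$, where $V$ is a faithful simple $\F_2D$-module. As $2$ has order $2f$ modulo $p$, we may identify $V$ with $\F_{q^2}$, on which $D$ acts by multiplications of norm $1$ and by $\alpha\mapsto\alpha^q$. Let
$$N=\{(\alpha,\beta)\in\F_{q^2}^2:\beta+\beta^q=\alpha^{q+1}\},\quad(\alpha,\beta)(\alpha',\beta')=(\alpha+\alpha',\beta+\beta'+\alpha^q\alpha').$$
The maps $(\alpha,\beta)\mapsto(\lambda\alpha,\beta)$ with $\lambda^{q+1}=1$, and $(\alpha,\beta)\mapsto(\alpha^q,\beta^q)$, give an action of $D$. The group $E=N\rtimes D$ is a central extension of $V\rtimes D$ by $Z=Z(N)$, which has order $q$.

Lift $L\to V\rtimes D$ to $E$. After conjugation the image of $x$ lies in $D$. Write the images of $b,c$ as $b_0u,c_0v$, with $b_0,c_0\in D$ and $u,v\in N$. Then $[b_0u,c_0v]=[b_0,c_0]$. Here $\nu=q-1$, so by Lemma \ref{count} this equation has exactly $q^2$ solutions, namely those with $u,v\in Z$. But then $L$ does not map onto $V\rtimes D$.
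\end{proof}

\begin{lemma}\label{notcomm}
The element $g$ of Lemma \ref{key} is not a commutator in $\Gamma$.
\end{lemma}
\begin{proof}
Suppose that $g=[y,z]$. The images of $y,z$ in $S$ have a commutator of trace $2$, so they have a common eigenvector, and $y,z\in\tilde B$. If they generated a proper subgroup of $B/U$, we could choose $\chi\neq1$ trivial on it. Lemma \ref{key} would then give a homomorphism $\gen{y,z}\to\F$ not vanishing on $[y,z]$. Hence, as $U$ is a minimal normal subgroup of $B$, the elements $y,z$ generate $B$ modulo $\Phi$.

Let $F$ be the free group on $y,z$, and let $K$ and $F_U$ be the kernels of its maps onto $B$ and $B/U$. All homology below has coefficients in $\F$. Let $J$ be the kernel of the natural map $\iota:H_1(K)\to H_1(\Phi)$. Since $F_U$ is free and $T$ is free pro-$2$, transfer maps $H_1(F_U)$ isomorphically onto $H_1(K)^U$, and embeds $H_1(T)$ in $H_1(\Phi)$. So $J^U$ is isomorphic to the kernel of $H_1(F_U)\to H_1(T)$. The $B/U$-module $H_1(F_U)$ is the sum of the regular and the trivial module. Its image contains every nontrivial character, by Lemma \ref{key}. Therefore $B$ acts trivially on $J^U$.

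View $F$ as the fundamental group of a punctured torus with boundary $g$. Then $K$ is the group of a covering surface. It has generators $a_i,b_i,d_j$, subject to the relation
$$\prod_i[a_i,b_i]\prod_jd_j=1.$$
Here $d_j=(g^2)^{s_j}$, and the $s_j$ form a transversal of the image of $\gen g$ in $B$. Let $I\leq H_1(K)$ be spanned by the $d_j$, so that $H_1(K)/I=H_1(\Sigma)$ for a closed surface $\Sigma$. The module $I$ is a transitive permutation module modulo the constants, and $H^1(B,\F)=0$. Hence $I^B=0$, and so $I\cap J=0$. The kernel of $H_1(\Sigma)\to H_1(\Phi)/\iota(I)$ is thus isomorphic to $J$. In particular,
\begin{equation}\label{eigen}
\text{this kernel has no $B$-eigenvector with nontrivial character.}
\end{equation}

The $s_j$ also form a transversal of the image of $Q\gen g$ in $S$, and $Q\gen g$ centralizes $g^2$. So $\Gamma$ permutes the $\Phi$-classes of the $d_j$. Hence the space $A$ of continuous homomorphisms $\Phi\to\F$ vanishing on all the $d_j$ is an $S$-module. Its elements define classes in $H^1(\Sigma)$, with cup product
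$$\omega(\alpha,\beta)=\sum_i\big(\alpha(a_i)\beta(b_i)-\alpha(b_i)\beta(a_i)\big).$$
We claim that $\omega$ is $S$-invariant. As $\Phi$ is free, there is a homomorphism $\psi$ from $\Phi$ to the $3\times3$ unitriangular group over $\F$ with superdiagonal entries $\alpha,\beta$. The matrices $\psi(d_j)$ are central, so they depend only on the $\Phi$-classes of the $d_j$. By the defining relation, $\omega(\alpha,\beta)$ is the sum of their corner entries. Composing $\psi$ with conjugation by an element of $\Gamma$ merely permutes the summands. This proves the claim.

Since $f\geq4$, the rank of $\Phi$ exceeds the rank $q^2-q+1$ of $K$. So some nonzero homomorphism $\Phi\to\F$ vanishes on $K$, and the radical of $\omega$ is nonzero. Let $V$ be a simple $S$-submodule of the radical. The corresponding extension of $S$ by the dual of $V$ does not split, because $\Gamma$ is a Frattini cover. So $V$ is neither trivial nor the Steinberg module, and $C$ has no nonzero fixed vector in $V$. As $B$ has odd index, the extension does not split over $B$ either, so $V$ does not vanish on $K$. Thus the image of $V$ in $H^1(\Sigma)$ contains a $B$-eigenvector with nontrivial character. Its Poincar\'e dual is annihilated by $A$, contrary to \eqref{eigen}.
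\end{proof}

\begin{proof}[Proof of Theorem C]
If $[b,c]\in\Gamma$ has order $p$, then by Lemma \ref{dihedral} one of $b,c$ is conjugate to an element $g$ as in Lemma \ref{key}. By Lemma \ref{notcomm} it is not a commutator. So no $\delta_2$-commutator of $\Gamma$ has order $p$. The $\delta_2$-commutators and the elements of order $p$ form disjoint compact sets. Their images are therefore disjoint in some finite quotient $H$ of $\Gamma$ mapping onto $S$. The group $H$ is perfect and has Sylow $p$-subgroups of order $p$. This proves (1).

Let $1=U_0<\dots<U_s=O_2(H)$ be part of a chief series of $H$. For each central factor $U_i/U_{i-1}$, let $M_i$ be the $(-1)$-eigenspace of its involution in $\F_p[H/U_{i-1}]$. Suppose that $x\in H$ has order $p$ and $1\neq z\in C_{U_s}(x)$. Non-central factors have no nontrivial fixed points for $x$, so $z$ acts as $-1$ on some $M_i$. Such $z$ do exist, since $xU_s$ contains a $\delta_2$-commutator.

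Choose $n$ large and put $N=p^{n-1}$. Let $V_0$ be the trivial module. Choose $V_1,\dots,V_N$ from the list consisting of the $M_i$ and $\F_pS$, so that every $M_i$ occurs, consecutive choices differ, and $V_1\neq\F_pS$. Let $R$ be the group of block unitriangular transformations of $V=V_0\oplus\dots\oplus V_N$, and put $G=R\rtimes H$. For each $j$, some element of $H$ acts as $1$ on one of $V_j,V_{j+1}$ and as $-1$ on the other. So $R=[R,H]$ and $G$ is perfect. The modules $V_1,\dots,V_N$ are free over $\gen x$. Linking one Jordan block of $x$ from each $V_j$, we obtain an element of $Rx$ with a Jordan block of size $1+Np=p^n+1$. It has order $p^{n+1}$.

Now let $L\leq G$ be nilpotent and generated by $\delta_2$-commutators, and let $y\in L$ be a $p$-element. If $y\in R$, then $y^{p^n}=1$, as $N+1\leq p^n$. Otherwise one of the generators maps in $H$ to an element of order divisible by $p$. By (1), the $2$-part of that generator is conjugate to an element $z\neq1$ as above. We may assume that it equals $z$. Then $y$ commutes with $z$ and preserves $C_V(z)$ and $[V,z]$. On the factors of the flag, $(y-1)^p$ vanishes, and $y-1$ vanishes on the factor $V_0$. The space $[V,z]$ misses $V_0$, while $C_V(z)$ misses at least one of the other $V_j$. So $(y-1)^{Np}$ vanishes on both. The $p$-subgroups of $G$ act faithfully on $V$, and hence $y^{p^n}=1$. This proves (2).
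\end{proof}

Since the groups are perfect, the same examples serve for every $\delta_k$ with $k\geq2$.

\section{Proofs of Theorems A, B and D}

\begin{proof}[Proof of Theorem B]
Put $K=G^\infty$, and let $H$ be a minimal supplement to $K$ in $G$. Then $H\cap K$ lies in the Frattini subgroup of $H$, so $H$ is soluble, and $w(G)=w(H)K$. Replacing $H$ by a conjugate, we may assume that $P\cap w(H)$ is a Sylow subgroup of $w(H)$. Then $P=(P\cap w(H))(P\cap K)$. For a soluble group $H$, the Sylow subgroups of $w(H)$ are generated by $w$-values \cite[Proposition 1.2]{rank}. Thus $P=D(P\cap K)$. Moreover $D$ contains $\gen{P\cap W(K)}$. It remains to apply Propositions \ref{perfect} and \ref{main} to $K$.
\end{proof}

\begin{proof}[Proof of Theorem A]
Let $P$ and $D$ be as in Theorem B. By hypothesis the exponent of $D$ divides $e$. Suppose that $D\neq P$. Then $p$ is a Fermat prime greater than $5$, and $P/D$ has exponent $p$. Also $G$ has a simple section of order divisible by $p$. An element of order $p$ in that section lifts to a $w$-value, so $p$ divides $e$, and hence $e^*$. In all cases the exponent of $P$ divides $ee^*$.
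\end{proof}

\begin{proof}[Proof of Theorem D]
Let $F$ be free of rank $2$, and let $K_1,\dots,K_m$ be its normal subgroups with quotient $A_5$. Then $F$, and hence also $F^{(3)}$, maps onto $\prod F/K_i$. Choose $w\in F^{(3)}$ having order $5$ modulo every $K_i$. For a prime $\ell>5$ let $G=V\rtimes A_5$, where $V$ is the $4$-dimensional deleted permutation module over $\F_\ell$.

If $x,y\in G$ generate a proper subgroup of $A_5$ modulo $V$, then $\gen{x,y}$ has derived length at most $3$, and $w(x,y)=1$. Otherwise $w(x,y)$ maps to a $5$-cycle. This has no nonzero fixed vector in $V$, so $w(x,y)$ has order $5$. Thus a nilpotent subgroup generated by $w$-values is a $5$-group, of order at most $5$. However, $w(G)=G$ has exponent divisible by $\ell$.
\end{proof}

With $\mathbb Z^4$ in place of $V$, the same construction gives a finitely generated residually finite group which satisfies the law $w^5=1$, but whose verbal subgroup is not periodic.

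\end{document}
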